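\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\av}[1]{\lvert #1\rvert_v}

\begin{document}

\title[Transcendence properties of Harper operators]
{Transcendence properties of Harper operators on hyperbolic tilings
and transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_\omega$ be the Green function of the Harper operator with flux
$\omega\in U(1)$ on a regular tiling of the hyperbolic plane, for instance
the standard Cayley graph of a surface group. We prove that $G_\omega$ is a
transcendental function whenever $\omega$ is not an algebraic integer.
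The proof shows that at any non-archimedean place with $\av\omega>1$ the
radius of convergence of $G_\omega$ is exactly $\av\omega^{-\alpha}$,
where $\alpha$ is the irrational isoperimetric constant of the tiling.
We also exhibit a graph, acted on transitively and properly by a metabelian
locally compact group, whose adjacency operator has a transcendental
eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the arithmetic of the Harper operator, the
adjacency operator of a graph in a magnetic field \cite{Sun}. On
hyperbolic tilings it models the quantum Hall effect \cite{CHMM}.

Dodziuk, Mathai and Yates \cite{DMY} proved that matrices over a twisted
group algebra, with algebraic coefficients and multiplier, have only
algebraic eigenvalues when the group is free, a surface group, or finitely
generated amenable. For the trivial multiplier this property was introduced
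in \cite{DLMSY}, and it is now known for all sofic groups \cite{Th,JZ}.
We ask how far this algebraicity extends, in two directions.

The first leads from the point spectrum to the whole spectral measure. For
free groups the Green function is an algebraic function \cite{Ao,Wo}; see
also \cite{GB}. Green functions that are not even D-finite (that is, satisfy
no linear differential equation with polynomial coefficients) occur for
certain linear and amenable groups \cite{GP,BM}, and transcendental spectral
radii are constructed in \cite{KP,BO}. None of these results covers the
Harper operator of a surface group. Our main result treats this operator,
with no change to its support or its hopping amplitudes.

Let $\T$ be the tiling of the hyperbolic plane by regular $m$-gons, $d$ of
which meet at each vertex. Put
\begin{equation}\label{e:alpha}
 N=(m-2)(d-2)>4,\qquad \alpha=\frac1{m-2}\sqrt{\frac N{N-4}}.
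\end{equation}
The number $\alpha$ is irrational, because $(N-3)^2<N(N-4)<(N-2)^2$.
Let $H_\omega$ be the Harper operator with flux $\omega\in U(1)$ through each
tile, fix a vertex $o$, and let
$G_\omega(z)=\langle(1-zH_\omega)^{-1}\delta_o,\delta_o\rangle$.

\begin{theorem}[Theorems \ref{t:radius}, \ref{t:trans}, \ref{t:dfinite},
Corollary \ref{c:finite}]\label{t:main}
For every regular tiling of the hyperbolic plane the following hold.
\begin{enumerate}
\item If $\av\cdot$ is a non-archimedean absolute value on $\Q(\omega)$ with
$\av\omega>1$, then the $v$-adic radius of convergence of $G_\omega$ equals
$\av\omega^{-\alpha}$.
\item If $\omega$ is not an algebraic integer, then $G_\omega$ is
transcendental over $\C(z)$. If $\omega$ is transcendental, then $G_\omega$
is not D-finite.
\item For each $r$ there are only finitely many $\omega$ for which $G_\omega$
satisfies a nonzero linear differential equation of order and degree at
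most $r$.
\end{enumerate}
\end{theorem}

For example, take $m=d=4g$ with $g\ge2$, and $\omega=(3+4i)/5$. Then
$H_\omega$ is one of the surface group operators of \cite{DMY}, and its Green
function is transcendental.

The second direction leads from free actions to proper ones. Here the
theorem of \cite{DMY} on amenable groups fails.

\begin{theorem}[Section \ref{s:eig}]\label{t:eig}
There is a connected $12$-regular graph, on whose vertices a metabelian
locally compact group acts transitively and properly, such that the adjacency
operator has a transcendental $l^2$-eigenvalue.
\end{theorem}

These results fall short of the largest questions in this area. They do not
decide the algebraic eigenvalue property for sofic groups with multipliers,
or for hyperbolic groups. The group in Theorem \ref{t:eig} is not unimodular,
and the proof depends on this. When $\omega$ is an algebraic integer, which
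includes zero flux and all rational fluxes, only part (3) of
Theorem \ref{t:main} applies.

Section \ref{s:walks} writes the moments of $H_\omega$ in terms of an
integral zeta function. Section \ref{s:iso} finds infinitely many lengths at
which the closed walk of largest area is unique up to symmetry. The constant
$\alpha$ is due to H\"aggstr\"om, Jonasson and Lyons \cite{HJL} and to
Higuchi and Shirai \cite{HS}, and the extremal shapes are studied in
\cite{MRT}. We give a full proof of the form that we need, which concerns
families of arbitrary closed walks. Section \ref{s:radius} uses this
uniqueness to rule out $v$-adic cancellation, and Section \ref{s:trans}
deduces transcendence. Section \ref{s:eig} is independent of the rest.

\section{Closed walks and the zeta function}\label{s:walks}

Choose weights $\sigma(x,y)=\sigma(y,x)^{-1}\in U(1)$ on the oriented edges
of $\T$ whose product around each positively oriented tile is $\omega$.
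The Harper operator is
\[
 (H_\omega f)(x)=\sum_{y\sim x}\sigma(x,y)f(y).
\]
For a closed walk $\gamma$, let $|\gamma|$ be its length, and let its
\emph{area} $a(\gamma)$ be the sum of its winding numbers about the centres of
the tiles. Then
\begin{equation}\label{e:moments}
 G_\omega(z)=\sum_{n\ge0}c_nz^n,\qquad
 c_n=\sum_{\gamma}\omega^{a(\gamma)}\in\Z[\omega^{\pm1}],
\end{equation}
where $\gamma$ runs over the closed walks of length $n$ based at $o$.

Let $\Gamma$ be the group of orientation preserving symmetries of $\T$. It is
transitive on vertices, edges and tiles, with stabilizers of orders $d$, $2$
and $m$. A finite subgroup fixes a point, so its order divides
$L=\operatorname{lcm}(2,m,d)$.

A \emph{primitive loop} is a closed walk of positive length that is not a
proper power, taken up to cyclic shift. Let $\mathcal P$ be a set of
representatives for the $\Gamma$-orbits of primitive loops. The stabilizer
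$S_\gamma$ of $\gamma\in\mathcal P$ is finite, so $e_\gamma=L/\#S_\gamma$ is an
integer. Take indeterminates $x_\gamma$ of weight $|\gamma|$, and define
$w_n$ by
\begin{equation}\label{e:zeta}
 \prod_{\gamma\in\mathcal P}(1-x_\gamma z^{|\gamma|})^{e_\gamma}
 =\prod_{n\ge1}(1-w_nz^n).
\end{equation}
The left side is a zeta function of Ihara type, as in \cite{KR}, and the $w_n$
are its Witt coordinates. Solving \eqref{e:zeta} recursively shows that $w_n$
is a polynomial in the $x_\gamma$ with integer coefficients, homogeneous of
weight $n$, with linear part $\sum_{|\gamma|=n}e_\gamma x_\gamma$.
From now on we substitute $x_\gamma=\omega^{a(\gamma)}$.

\begin{lemma}\label{l:ghost}
For $n\ge1$ we have $\frac Ld\,c_n=\sum_{k\mid n}k\,w_k^{n/k}$.
\end{lemma}

\begin{proof}
An element of $\Gamma$ that fixes an oriented edge is trivial, so $\Gamma$
acts freely on based closed walks of positive length. The $|\gamma|$ based
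representatives of $\gamma\in\mathcal P$ therefore lie in
$|\gamma|/\#S_\gamma$ orbits. Each orbit has exactly $d$ members based at $o$.
Every based closed walk is a power of a unique primitive one, so
\[
 \frac Ld\,c_n=\sum_{\gamma\in\mathcal P,\ j|\gamma|=n}
 e_\gamma|\gamma|\,\omega^{ja(\gamma)} .
\]
Now apply $-z\frac{d}{dz}\log$ to \eqref{e:zeta}.
\end{proof}

\section{Closed walks of largest area}\label{s:iso}

We work with $\T$ and its dual tiling $\T^*$ together. Every definition and
statement has a dual version, with $m$ and $d$ interchanged, which we mark
with a star where necessary. Put $\kappa=(m-2)(N-4)$, so that
$\alpha^2=(d-2)/\kappa$. Define
\[
 \Psi(n,F)=4(d-2)+4d(m-2)F+\kappa F^2-(d-2)n^2,\qquad
 \mu=4\max(m-2,d-2).
\]
Think of $n$ as a perimeter and of $F$ as an area. For $n,F\ge0$ the function
$\Psi$ is strictly decreasing in $n$ and strictly increasing in $F$. Its
values for a vertex, an edge and a tile are
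\[
 \Psi(0,0)=4(d-2),\qquad \Psi(2,0)=0,\qquad \Psi(m,1)=4(m-2).
\]

\begin{lemma}\label{l:dual}
Suppose $F-E+I=1$, and put $n=mF-2E$ and $t=2E-dI$. Then
$\Psi(n,F)=\Psi^*(t,I)$.
\end{lemma}

\begin{proof}
Put $x=F+2d/(N-4)$ and $x^*=I+2m/(N-4)$. Eliminating $E$ gives
\begin{equation}\label{e:matrix}
 \begin{pmatrix}t\\x^*\end{pmatrix}=M\begin{pmatrix}n\\x\end{pmatrix},\qquad
 M=\frac12\begin{pmatrix}d-2&-(N-4)\\-1&m-2\end{pmatrix}.
\end{equation}
Expanding squares, we find
$\kappa^*(x^*)^2-(m-2)t^2=\kappa x^2-(d-2)n^2$. On the other hand
\[
 \Psi(n,F)=\kappa x^2-(d-2)n^2-\frac{16(md-m-d)}{N-4},
\]
and the last term is symmetric in $m$ and $d$.
\end{proof}

Call a pair $(n,F)$ \emph{admissible} if $n>0$, $F\ge1$ and
$\Psi(n,F)\le\mu$.

\begin{lemma}\label{l:sum}
If $(n,F)$ is a sum of at least two pairs, each admissible or equal to
$(2,0)$, then $\Psi(n,F)<0$.
\end{lemma}

\begin{proof}
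Clearly $\Psi(2s,0)<0$ for $s\ge2$. A pair with $n>0$, $F\ge1$ and $\Psi<0$ is
admissible. By induction it therefore suffices to treat two cases.

First let $(n,F)$ be admissible. Then $\Psi(n+2,F)\le\mu-4(d-2)(n+1)$.
This is negative if $\mu=4(d-2)$. If $\mu=4(m-2)$, then
$\Psi(n,1)\le\mu=\Psi(m,1)$, so $n\ge m$ and it is negative again.

Next let $(n_1,F_1)$ and $(n_2,F_2)$ be admissible. Then
\[
 (d-2)n_i^2-\kappa F_i^2\ \ge\ W:=4(d-2)+4d(m-2)-\mu>0 .
\]
The reverse Cauchy--Schwarz inequality for this indefinite form gives
$(d-2)n_1n_2-\kappa F_1F_2\ge W$. Hence
\[
 \Psi(n_1+n_2,F_1+F_2)\le2\mu-4(d-2)-2W=4\mu-12(d-2)-8d(m-2).
\]
As $m,d\ge3$, this is negative for both possible values of $\mu$.
\end{proof}

A \emph{disc} is the subcomplex of a tiling enclosed by a simple cycle. A
finite connected subcomplex $Y$ is \emph{filled} if it contains the disc
enclosed by each of its simple cycles. The blocks of its $1$-skeleton
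decompose a filled complex into \emph{pieces}, each an edge or a disc. A single
vertex has no pieces. The \emph{type} of a disc is the pair formed by its
perimeter and its number of tiles. The type of an edge is $(2,0)$, and the type
of $Y$ is the sum of the types of its pieces. We write $\Psi(Y)$ for the value
of $\Psi$, or of $\Psi^*$ if $Y\subset\T^*$, at this type.

Let $D\subset\T$ be a disc of type $(n,F)$, with $E$ interior edges and $I$
interior vertices. The cells dual to its tiles, interior edges and interior
vertices form a filled complex $D^*\subset\T^*$. We have $F-E+I=1$ and
$n=mF-2E$, and $D^*$ has type $(2E-dI,I)$. By Lemma \ref{l:dual},
\begin{equation}\label{e:peel}
 \Psi(D^*)=\Psi(D).
\end{equation}
Moreover the type of $D$ determines the type of $D^*$ by \eqref{e:matrix}.

\begin{lemma}\label{l:adm}
The type of every disc, in either tiling, is admissible.
\end{lemma}

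\begin{proof}
We use induction on the total number of vertices of $\T$ and $\T^*$ in the
interior of the disc $D$. Each disc among the pieces of $D^*$ has fewer such
points, so its type is admissible. If $D^*$ has at least two pieces, then
$\Psi(D^*)<0$ by Lemma \ref{l:sum}. Otherwise $D^*$ is a vertex, an edge or a
disc, and $\Psi(D^*)\le\mu$. Now use \eqref{e:peel}.
\end{proof}

For a subcomplex $Y$ of one tiling, let $Y^+$ be the union of the tiles of the
other tiling that are centred at vertices of $Y$. Thus $(D^*)^+=D$ for every
disc $D$.

\begin{lemma}\label{l:grow}
Let $Y$ be a vertex, an edge, or a disc with $\Psi(Y)\ge0$. Then $Y^+$ is a
disc and $(Y^+)^*=Y$.
\end{lemma}

\begin{proof}
Say $Y\subset\T^*$ has $F$ vertices and $E$ edges, and put $n=mF-2E$. Then
$\Psi(n,F)=\Psi(Y)\ge0$ by Lemma \ref{l:dual}. Let $E'\ge E$ be the number of
edges of $\T^*$ with both ends in $Y$. The oriented boundary of $Y^+$ has
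$n'=mF-2E'\le n$ edges. It splits into simple cycles, whose discs have at
least $F$ tiles in total. If there were two or more cycles, Lemmas
\ref{l:sum} and \ref{l:adm} would give $\Psi(n',F)<0$. This is impossible,
since $\Psi(n',F)\ge\Psi(n,F)\ge0$.

So $Y^+$ is a disc, of admissible type $(n',F)$. If $E'>E$, then
$\Psi(n,F)\le\Psi(n'+2,F)<0$ by Lemma \ref{l:sum}, which is again impossible.
Thus $(Y^+)^*$ and $Y$ have the same $1$-skeleton. Both are filled, so they
are equal.
\end{proof}

Let $Y_0$ be a vertex of $\T$, a vertex of $\T^*$, or an edge of $\T$. Its
stabilizer in $\Gamma$ has order $d$, $m$ or $2$ respectively. Put
$Y_{j+1}=Y_j^+$. By Lemma \ref{l:grow} and \eqref{e:peel}, every $Y_j$ with
$j\ge1$ is a disc, $Y_j^*=Y_{j-1}$, and $\Psi(Y_j)=\Psi(Y_0)\ge0$. All $Y_j$
have the same stabilizer. Every second one lies in $\T$. We call these discs
the \emph{coronas} of $Y_0$, and denote their types by $(n_k,F_k)$, $k\ge1$.
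They exhaust the plane, so $F_k\to\infty$ and $n_k\to\infty$. The matrix
$M^*M$, where $M^*$ is the dual version of $M$, has determinant $1$ and trace
$N-2$. Hence
\begin{equation}\label{e:rec}
 n_{k+2}=(N-2)n_{k+1}-n_k .
\end{equation}

\begin{proposition}\label{p:iso}
There are constants $\delta,\Delta>0$ with the following properties. Consider
a nonempty finite family of closed walks in $\T$ of positive lengths, with
total length $n$ and total area $A$.
\begin{enumerate}
\item $A\le\alpha n-\delta$.
\item If $n=n_k$, then $A\le F_k$. Equality holds only if the family is a single
walk going once, positively, around a $\Gamma$-translate of the $k$-th corona.
\item $F_k\ge\alpha n_k-\Delta$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
By erasing loops, split the walks into simple cycles and walks of length two.
Give these the types of the corresponding discs and edges. The types add up to
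$(n,F)$ for some $F\ge A$.

For a disc of type $(p,f)$ we have
\begin{equation}\label{e:def}
 \kappa(\alpha^2p^2-f^2)=4(d-2)+4d(m-2)f-\Psi(p,f).
\end{equation}
Since $\Psi(p,f)\le\mu\le4(d-2)+4(m-2)f$, this gives $\alpha^2p^2\ge f^2+cf$
with $c=4(d-1)/(N-4)$. As $f\ge1$, it follows that
$\alpha p-f\ge\sqrt{1+c}-1$. For an edge, $\alpha p-f=2\alpha$. This proves
(1). For a corona $\Psi\ge0$, and dividing \eqref{e:def} by
$\kappa(\alpha p+f)\ge\kappa f$ proves (3).

Now let $n=n_k$. If the splitting has two or more parts, then
$\Psi(n_k,F)<0\le\Psi(n_k,F_k)$ by Lemma \ref{l:sum}, so $A\le F<F_k$.
Otherwise the family is a single simple cycle. We have
\[
 \Psi(n_k,F_k+1)>\Psi(n_k,F_k)+4d(m-2)>\mu,
\]
so $F\le F_k$ by Lemma \ref{l:adm}.

It remains to show that a disc $D$ with the type of $Y_j$, in the same tiling,
is a translate of $Y_j$. We use induction on $j\ge1$. The complex $D^*$ has the
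type of $Y_{j-1}$. Thus $\Psi(D^*)\ge0$, and $D^*$ has at most one piece by
Lemma \ref{l:sum}. Its type tells whether it is a vertex, an edge or a disc. By
the transitivity of $\Gamma$ in the first two cases, and by induction in the
third, $D^*$ is a translate of $Y_{j-1}$. Hence $D=(D^*)^+$ is a translate of
$Y_j$.
\end{proof}

\section{The non-archimedean radius of convergence}\label{s:radius}

By Proposition \ref{p:iso}, the Laurent polynomial $c_{n_k}$ has degree $F_k$
in $\omega$. This does not determine $\av{c_{n_k}}$, because the leading
coefficient is a multiple of $n_k$ up to a bounded factor and may not be a
$v$-adic unit. The Witt coordinates remove this difficulty at every prime.

\begin{theorem}\label{t:radius}
Let $\av\cdot$ be a non-archimedean absolute value on $\Q(\omega)$ with
$\av\omega>1$, and put $\rho=\av\omega^{-\alpha}$. Then
\[
 0<\limsup_{n\to\infty}\av{c_n}\,\rho^n\le1 .
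\]
In particular the $v$-adic radius of convergence of $G_\omega$ is $\rho$.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{e:moments} and Proposition
\ref{p:iso}(1). Put $u_n=\av{w_n}\rho^n$. Each monomial of $w_n$ corresponds to
a family of closed walks of total length $n$, so
\begin{equation}\label{e:theta}
 u_n\le\theta:=\av\omega^{-\delta}<1\qquad\text{for all }n .
\end{equation}
If the residue characteristic is $\ell>0$, let $\nu(n)$ be the exponent of
$\ell$ in $n$. If it is zero, put $\nu(n)=0$ for all $n$.

Since $L=\operatorname{lcm}(2,m,d)$, there is $h\in\{2,m,d\}$ with
$\nu(L/h)=0$. Choose $Y_0$ with stabilizer of order $h$. By Proposition
\ref{p:iso}(2), exactly one monomial of $w_{n_k}$ has area $F_k$, and all the
others have smaller area. It is the linear monomial belonging to the boundary
of the $k$-th corona, and its coefficient is the $v$-adic unit $L/h$.
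Therefore
\begin{equation}\label{e:lower}
 u_{n_k}=\av\omega^{F_k-\alpha n_k}\ge\av\omega^{-\Delta}
 \qquad\text{for all }k .
\end{equation}
The recurrence \eqref{e:rec} is invertible over $\Z$, so the sequence $n_k$ is
purely periodic modulo every positive integer. Hence $\nu(n_k)=\nu(n_1)$ for
infinitely many $k$.

Suppose now that $\av{c_n}\rho^n\to0$. For $s\ge0$ let $U_s$ be the upper limit
of $u_n$ over the integers with $\nu(n)=s$. We show by induction on $s$ that
$U_s=0$. For $\nu(n)=s$, Lemma \ref{l:ghost} gives
\[
 u_n\le\max\Bigl(\av{L/(dn)}\,\av{c_n}\rho^n,\ \
 \max_{j\mid n,\ j<n}\av{j/n}\,u_j^{n/j}\Bigr).
\]
Here $\av n$ depends only on $s$, so the first term tends to zero, and the
factors $\av{j/n}$ are bounded. By \eqref{e:theta}, the terms with $j$ below
any fixed bound tend to zero. The terms with $j$ large and $\nu(j)<s$ are small
by the induction hypothesis. If $\nu(j)=s$, then $\av{j/n}=1$ and the term is
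at most $u_j^2$. It follows that $U_s\le U_s^2$. Since $U_s\le\theta<1$, we get
$U_s=0$.

For $s=\nu(n_1)$ this contradicts \eqref{e:lower}.
\end{proof}

\section{Transcendence of the Green function}\label{s:trans}

The following lemma belongs to the theory of $p$-adic radii of algebraic
functions, for which see \cite{DR}. We include a proof. It uses two standard
facts about smooth analytic curves over a complete algebraically closed field
$k$; see \cite[Chapter 4]{Be} and \cite{BPR}. A point of type $3$ has a basis of
neighbourhoods that are open annuli. An invertible function on an open annulus
with coordinate $T$ has the form $cT^e(1+h)$, where $c\in k^\times$, $e\in\Z$
and $|h|<1$ everywhere.

\begin{lemma}\label{l:alg}
Let $k$ be a complete, algebraically closed, non-trivially valued
non-archimedean field of characteristic zero. If $f\in k[[z]]$ is algebraic
over $k(z)$ and has radius of convergence $\rho\in(0,\infty)$, then
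$\rho\in|k^\times|$.
\end{lemma}

\begin{proof}
Suppose $\rho\notin|k^\times|$. Let $C$ be the smooth projective curve with
function field $k(z,f)$, and let $\varphi\colon C\to\mathbb P^1$ be the finite
map given by $z$. The function field embeds in the meromorphic functions on the
open disc $D=\{|z|<\rho\}$. This gives an analytic section
$s\colon D\to C^{\rm an}$ of $\varphi$, along which the rational function $f$
pulls back to the power series $f$.

The Gauss point $\eta$ of radius $\rho$ has type $3$, and so have its finitely
many preimages $y_i$. Choose disjoint open annuli $B_i\ni y_i$ on which $z$ is
invertible and $f$ has no pole. On $B_i$ write $z=c_iT^{e_i}(1+h_i)$. Since
$|z(y_i)|=\rho\notin|k^\times|$, we have $e_i\ne0$.

Let $A=\{r_1<|z|<r_2\}$, with $r_1<\rho<r_2$, be a sufficiently thin annulus.
As $\varphi$ is proper, $\varphi^{-1}(A)$ is the disjoint union of annuli
$A_i\subset B_i$, and $A_i$ is finite of degree $|e_i|$ over $A$. The connected
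set $A\cap D$ is mapped by $s$ into a single $A_i$. The part of $A_i$ over
$A\cap D$ is an annulus, hence connected, and it has a section. Therefore
$|e_i|=1$, and $A_i\to A$ is an isomorphism.

Its inverse extends $s$ to $D\cup A$. So $f$ extends analytically to the open
disc of radius $r_2>\rho$, a contradiction.
\end{proof}

An algebraic or linear differential equation for $G_\omega$ is a system of
linear equations for its coefficients, defined over $\Q(\omega)$. If there is
such an equation over $\C$, there is therefore one over $\Q(\omega)$.

\begin{theorem}\label{t:trans}
If $\omega$ is algebraic but not an algebraic integer, then $G_\omega$ is
transcendental over $\C(z)$.
\end{theorem}

\begin{proof}
There are a prime $\ell$ and an embedding of $\Q(\omega)$ in $\C_\ell$ for which
$\av\omega>1$. We have $|\C_\ell^\times|=\ell^{\Q}$, and $\alpha$ is irrational.
So the radius $\av\omega^{-\alpha}$ given by Theorem \ref{t:radius} does not
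lie in $|\C_\ell^\times|$. Apply Lemma \ref{l:alg}.
\end{proof}

\begin{theorem}\label{t:dfinite}
If $\omega$ is transcendental, then $G_\omega$ is not D-finite. In particular it
is transcendental over $\C(z)$.
\end{theorem}

\begin{proof}
Give $\Q(\omega)$ the absolute value $\av f=2^{\deg f}$, so that
$\rho=2^{-\alpha}$. If $G_\omega$ is D-finite, there is a nontrivial recurrence
\[
 \sum_{j\in J}P_j(n)\,c_{n+j}=0\qquad(n\text{ large}),
\]
where $J$ is finite and $0\ne P_j\in\Q[\omega][n]$. For all large integers $n$
the degree of $P_j(n)$ in $\omega$ is a constant $b_j$. Since $\alpha$ is
irrational, the numbers $b_j+\alpha j$ are distinct. Let the largest occur at
$j_0$.

Put $t_n=\av{c_n}\rho^n$. The ultrametric inequality gives
$t_{n+j_0}\le\theta'\max_{j\in J}t_{n+j}$ for large $n$, with a constant
$\theta'<1$. This is incompatible with $0<\limsup t_n<\infty$, which holds by
Theorem \ref{t:radius}. Finally, algebraic power series are D-finite.
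\end{proof}

\begin{corollary}\label{c:finite}
For each $r$, only finitely many $\omega\in U(1)$ have the property that the
series $z^iG_\omega^{(j)}$, $0\le i,j\le r$, are linearly dependent over $\C$.
\end{corollary}

\begin{proof}
The coefficients of these series form a matrix with $(r+1)^2$ columns, whose
entries are Laurent polynomials in $\omega$. By Theorem \ref{t:dfinite} some
minor of order $(r+1)^2$ is a nonzero Laurent polynomial. It has finitely many
roots.
\end{proof}

\section{A transcendental eigenvalue}\label{s:eig}

In this section we prove Theorem \ref{t:eig}. Let $T$ be the $3$-regular tree
with a distinguished end. Each vertex $x$ then has one parent, two children and
one sibling $\bar x$. Define a graph on $T\times T\times(\Z/2)^2$ by joining
$(x,y,u)$ to the following twelve vertices:
\begin{itemize}
\item $(x',y,u)$ and $(x,y',u)$, for $x'\sim x$ and $y'\sim y$;
\item $(\bar x,y,u+v)$ and $(x,\bar y,u+v)$, for $v\in\{(1,0),(1,1)\}$;
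\item $(\bar x,\bar y,u+v)$, for $v\in\{(0,0),(0,1)\}$.
\end{itemize}
This graph is connected. Identify the vertices of $T$ with the balls in
$\mathbb F_2((t))$. The group $B=\mathbb F_2((t))\rtimes\Z$ of maps
$x\mapsto t^nx+b$ acts transitively on $T$, preserves the parent map, and has
compact open stabilizers. Hence the metabelian group $B\times B\times(\Z/2)^2$
acts transitively and properly on our graph.

Let $J$ be the adjacency operator of $T$, let $(sf)(x)=f(\bar x)$, and put
$P=(1-s)/2$. Subscripts will indicate the factor of $T\times T$ on which an
operator acts. On functions of the form $f(x,y)(-1)^{u_1}$ the adjacency
operator of the graph is
\begin{equation}\label{e:corner}
 J_1+J_2-2s_1-2s_2+2s_1s_2=J_1+J_2+8P_1P_2-2 .
\end{equation}

We reduce this operator using horizontal functions, as Bartholdi and Woess did
for Diestel--Leader graphs \cite{BW}. Fix a vertex $x_0$ of $T$. For $j\ge0$
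let $e_j$ equal $2^{-(j+1)/2}$ on the $j$-th generation descendants of $x_0$,
the negative of this on those of $\bar x_0$, and zero elsewhere. The $e_j$ are
orthonormal. With $e_{-1}=0$ we have
\[
 Je_j=\sqrt2\,(e_{j-1}+e_{j+1}),\qquad Pe_0=e_0,\qquad Pe_j=0\quad(j\ge1).
\]
So the closed span of the $e_i\otimes e_j$ is invariant under \eqref{e:corner}.
On it, $J_1+J_2$ is $\sqrt2$ times the adjacency operator of the quadrant
$\mathbb N^2$, and $P_1P_2$ is the projection onto $e=e_0\otimes e_0$.

The quadrant has $\sum_j\binom{2n}{2j}C_jC_{n-j}=C_nC_{n+1}$ closed walks of
length $2n$ at its corner, where $C_n$ is the Catalan number. For
$\lambda>4\sqrt2$ we therefore have
\[
 R(\lambda):=\langle(\lambda-J_1-J_2)^{-1}e,e\rangle
 =\sum_{n\ge0}\frac{2^nC_nC_{n+1}}{\lambda^{2n+1}} .
\]
This function decreases to zero, and $R(6)>1/6$. Hence there is a unique
$\lambda_0>6$ with $8R(\lambda_0)=1$. The vector $(\lambda_0-J_1-J_2)^{-1}e$ is
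an eigenvector of \eqref{e:corner} with eigenvalue $\lambda_0-2$.

Put $k^2=32/\lambda^2$, and let $K$ and $E$ be the complete elliptic integrals
of modulus $k$. Comparing power series gives
\begin{align*}
 R(\lambda)&=\frac\lambda4\Bigl(1-{}_2F_1(-\tfrac12,\tfrac12;2;k^2)\Bigr),\\
 {}_2F_1(-\tfrac12,\tfrac12;2;k^2)
 &=\frac{4}{3\pi k^2}\bigl((1+k^2)E-(1-k^2)K\bigr).
\end{align*}
At $\lambda=\lambda_0$ it follows that
\[
 (1+k^2)\frac E\pi-(1-k^2)\frac K\pi
 =\frac{3k^2}4\Bigl(1-\frac1{2\lambda_0}\Bigr).
\]
Chudnovsky's theorem \cite[Chapter 7]{Ch} states that if $\Omega$ is a nonzero
period of an elliptic curve over $\overline\Q$ and $\eta$ is the corresponding
quasi-period, then $\pi/\Omega$ and $\eta/\Omega$ are algebraically
independent. Equivalently, in our setting, $K/\pi$ and $E/\pi$ are
algebraically independent for every algebraic $k\in(0,1)$. If $\lambda_0$ were
algebraic, the last display would contradict this. So the eigenvalue
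$\lambda_0-2\approx6.517$ is transcendental. \qed

\end{document}
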